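# Optimal Sobolev inequalities for Lévy energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be an arbitrary $p$-Lévy measure on $\mathbb R^d$, with $1\le p<\infty$. We give a necessary and sufficient condition for the nonlocal energy of $\nu$ to control the $L^q$ norm, $p<q\le\infty$, or more generally an Orlicz norm of lower index greater than $p$. The condition involves only the volumes of the sublevel sets of a "$p$-symbol" of $\nu$. For a large class of measures, including all kernels that decrease along rays and many singular measures, we also find the optimal Orlicz and rearrangement-invariant targets. This extends Foghem's nonlocal Gagliardo–Nirenberg–Sobolev inequality and answers the two questions he left open.

## 1. Introduction

Let $1\le p<\infty$, with conjugate exponent $p'$. Let $\nu$ be a Borel measure on $\mathbb R^d\setminus\{0\}$ with $\int\min(1,|h|^p)\,d\nu<\infty$. Fix $\kappa\in\{0,1\}$, write $\Delta_hu=u(\cdot+h)-u$, and set
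$$[u]=\Big(\kappa\|u\|_p^p+\int\|\Delta_hu\|_p^p\,\nu(dh)\Big)^{1/p}.$$
Thus $\kappa=0$ gives the seminorm of $W^p_\nu(\mathbb R^d)$ and $\kappa=1$ gives its norm. Let $\mathcal M$ be the set of measurable $u:\mathbb R^d\to\mathbb R$ with $|\{|u|>t\}|<\infty$ for all $t>0$. The decreasing rearrangement of $u$ is $u^*$.

A *Young function* is a convex, left-continuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. Put $\Phi^{-1}(s)=\sup\{t:\Phi(t)\le s\}$. Let $\mathbf C(\Phi)\le\infty$ be the best constant in
$$\|u\|_{L^\Phi}\le C\,[u],\qquad u\in\mathcal M,\tag{1.1}$$
where $\|\cdot\|_{L^\Phi}$ is the Luxemburg norm.

### Known results

Let $\kappa=0$ and $\nu=\rho\,dh$, with $\rho$ radial and almost decreasing. Let $R_s$ be the radius of the ball of volume $1/s$, and put
$$\mathcal T(R)=\int_{|h|>R}\rho\,dh,\qquad \mathcal H(R)=\int\min\Big(1,\frac{|h|}R\Big)^p\rho\,dh,\qquad \phi^{-1}(s)=\Big(\frac{s}{\mathcal T(R_s)}\Big)^{1/p}.$$
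Foghem [F] proves (1.1) for $\Phi=\phi$. He assumes that $\phi$ is an invertible Young function, that $\phi(t^{1/p})$ is convex, and that for some $\delta>0$
$$\phi(\delta a/b)\le\phi(a)/\phi(b)\qquad(0<a\le b).\tag{1.2}$$
He treats non-radial densities by rearranging them. He asks whether (1.2) can be weakened and whether $\phi$ is optimal.

The closest other results are the following.

- Arora and Jarohs [AJ] treat $p=2$ and densities whose rearranged tail satisfies a scaling condition. Their Orlicz target is optimal on bounded domains if, in addition, that tail is comparable to $\mathcal H$ at small scales.
- Wang and Wang [WW] obtain Orlicz targets for $p=1$ and radial stable-like kernels, and show that they are sharp in model cases.
- Grzywny and Lenczewska [GL] prove Hardy inequalities and estimate capacities of balls for radial densities, under index conditions.
- Optimal rearrangement-invariant (r.i.) targets are known for isotropic and anisotropic Besov spaces of generalized smoothness [GK, GE]. That theory overlaps with ours for radial measures and for measures on the coordinate axes.
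- For $p=2$ and arbitrary $\nu$, Varopoulos's theorem [V] characterizes the $L^q$ inequality through the heat kernel, and hence through the Fourier symbol. See also [BPS].

Rearranging the kernel discards its geometry and gives nothing for singular measures. The spectral methods require $p=2$.

### New results

Write $\langle t\rangle=\operatorname{dist}(t,\mathbb Z)$. Define the *$p$-symbol* and its distribution function by
$$\chi(\xi)=\Big(\int\langle\xi\cdot h\rangle^p\,\nu(dh)\Big)^{1/p},\qquad B(r)=\{\chi\le r\},\qquad N(r)=|B(r)|\in(0,\infty].$$
The function $\chi$ is continuous, even and subadditive. For $p=2$ it is comparable to the square root of the Lévy–Khintchine exponent, which is studied as a metric in [JKLS]. Our central quantity is
$$\Theta(s)=\Big\|\frac{\min(N(r),s)^{1/p}}{r}\Big\|_{L^{p'}((\kappa,\infty),\,dr/r)},\qquad s>0.$$
Equivalences $\approx$ below include the case in which both sides are infinite.

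**Theorem A (every measure).** *Let $p<q\le\infty$, and let $\Phi$ be a Young function such that $s^{-1/q}\Phi^{-1}(s)$ is nonincreasing. Then for every $\nu$*
$$\mathbf C(\Phi)\approx\sup_{s>0}\frac{\Theta(s)}{\Phi^{-1}(s)},\tag{1.3}$$
*with constants depending only on $d,p,q$. In particular, the best constant in $\|u\|_q\le C[u]$ is comparable to*
$$\sup_{r>\kappa}\frac{N(r)^{1/p-1/q}}{r}\quad\text{if }q<\infty,\qquad\qquad \Big\|\frac{N(r)^{1/p}}{r}\Big\|_{L^{p'}((\kappa,\infty),\,dr/r)}\quad\text{if }q=\infty.$$

Targets close to $L^p$, such as $L^p\log L$, require a hypothesis on $\nu$. For $n\in\mathbb N$ write $nS=S+\dots+S$, with $n$ summands.

**Definition.** Let $A\ge1$. The measure $\nu$ is *$A$-tame* if for every $r>0$ and every compact $T\subset B(r)$ there is a compact symmetric set $S$ with $T\subset S\subset B(Ar)$ and $|nS|\le n^A|S|$ for all $n\ge1$.

By Proposition 6.1, each of the following is tame:

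- a density satisfying $\rho(th)\ge c\rho(h)$ for $\frac12\le t\le1$;
- a rotation-invariant measure in dimension $d\ge2$;
- a measure for which $N$ is finite and doubling.

**Theorem B (optimal targets).** *Let $\nu$ be $A$-tame. The following hold with constants depending only on $p$ and $A$.*

1. *The equivalence (1.3) holds for every Young function.*
2. *If $\Theta(1)=\infty$, then $[\,\cdot\,]$ controls no r.i. norm.*
3. *If $\Theta(1)<\infty$, there is a Young function $\Phi_\nu$ with $\Phi_\nu^{-1}\approx\Theta$. Inequality (1.1) holds if and only if $\Phi(t)\le\Phi_\nu(Kt)$ for some $K$ and all $t$.*
4. *If $\Theta(1)<\infty$, put*
$$\|f\|_\Lambda^p=\int_0^\infty\Theta\big(1/|\{|f|>t\}|\big)^{-p}\,d(t^p),$$
*where null level sets contribute $0$. Then $\|u\|_\Lambda\lesssim[u]$ on $\mathcal M$. Conversely, if $f\in\mathcal M$ and $\|f\|_\Lambda<\infty$, there is $u\in\mathcal M$ with $u^*\ge f^*$ and $[u]\lesssim\|f\|_\Lambda$. Hence the Lorentz space $\Lambda$ is the optimal r.i. target.*

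**Corollary C (bounded domains).** *Let $\kappa=1$, and let $\Omega$ be nonempty, bounded and open. Suppose that $\nu$ is tame or that $\Phi$ is as in Theorem A. Then (1.1) holds for functions vanishing outside $\Omega$ if and only if $\sup_{s\ge1}\Theta(s)/\Phi^{-1}(s)<\infty$.*

**Corollary D (Foghem's questions).** *Let $\kappa=0$, and let $\rho$ be radial and almost decreasing. Assume only that $\phi$ is a Young function.*

1. *Foghem's inequality holds if and only if $\Theta\lesssim\phi^{-1}$. This is automatic if $p<d$ or $p=1$. It also holds whenever $\phi(2t)\lesssim\phi(t)$, a condition implied by (1.2).*
2. *For every $p\ge d$ with $p>1$, there is a kernel that satisfies all of Foghem's hypotheses except (1.2) and whose energy controls no r.i. norm.*
3. *For $p<d$, the function $\phi$ is optimal if and only if $\mathcal H\lesssim\mathcal T$. This fails for some kernels satisfying all of Foghem's hypotheses.*

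To our knowledge, Theorem A is the first characterization in terms of the symbol that is valid for all Lévy measures when $p\ne2$. Theorem B needs no radial symmetry, density, preferred coordinates or index condition. We do not find sharp numerical constants. Proposition 6.2 shows that (1.3) can fail if both tameness and the condition on $\Phi$ are dropped.

**Method.** Section 2 adapts standard truncation and capacity arguments [M, BCLS, Gri]. Lemma 3.3 is a standard Bohr set estimate from additive combinatorics [S, TV]. The main new steps are Lemma 3.1, which locates the spectrum of $u^{p/2}$ from the $L^p$ energy of $u$, the test functions of Lemma 3.4, and the selection of scales in Section 5.

## 2. Reduction to capacity

Define
$$G(s)=\sup\big\{1/[u]:\ u\in\mathcal M,\ |\{|u|\ge1\}|\ge1/s\big\}\in(0,\infty].$$
Since $[\,|u|\,]\le[u]$, it suffices to consider $u\ge0$. For such $u$ put $u_a^b=\min((u-a)_+,b-a)$. Pointwise inequalities give
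$$\big[\sup_k g_k\big]^p\le\sum_k[g_k]^p,\qquad \sum_k\big[u_{a_k}^{b_k}\big]^p\le[u]^p.\tag{2.1}$$
Here the $g_k\ge0$ have an a.e. finite supremum, and the intervals $(a_k,b_k)\subset(0,\infty)$ are disjoint.

We also have
$$G(s)\le G(Ls)\le(2L)^{1/p}G(s)\qquad(L\ge1).\tag{2.2}$$
Indeed, if $u\ge0$ is admissible for $G(Ls)$, the maximum of $\lfloor L\rfloor+1$ sufficiently distant translates of $u$ is admissible for $G(s)$. Now apply (2.1).

**Proposition 2.1.** *Let $\nu$ be arbitrary.*

(a) *If $K=\sup_s G(s)/\Phi^{-1}(s)$, then $K\le\mathbf C(\Phi)\le8K$.*

(b) *If $G(1)<\infty$, then Theorem B(4) holds with $G$ in place of $\Theta$.*

(c) *Let $\kappa=1$ and let $\Omega$ be as in Corollary C. Then (1.1) holds for functions vanishing outside $\Omega$ if and only if $\mathbf C(\Psi)<\infty$, where $\Psi=(\Phi-1)_+$.*

*Proof.* (a) If $|\{|u|\ge1\}|\ge1/s$, then $\|u\|_{L^\Phi}\ge1/\Phi^{-1}(s)$. This gives $K\le\mathbf C(\Phi)$.

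Conversely, let $K<\infty$, $u\ge0$ and $[u]\le1$. Put $v_k=|\{u>2^k\}|$ and $e_k=[u_{2^{k-1}}^{2^k}]$, so that $\sum e_k^p\le1$. If $v_k>0$, then $e_k>0$ and
$$2^{k-1}\le e_k\,G(1/v_k).\tag{2.3}$$
By (2.2), $2^{k-2}\le G(e_k^p/v_k)$, and so $\Phi(2^{k-2}/K)\le e_k^p/v_k$. Therefore
$$\int\Phi\Big(\frac u{8K}\Big)\le\sum_kv_k\,\Phi(2^{k-2}/K)\le1.$$

(b) Put $v_k=|\{|f|>2^k\}|$. By monotonicity, the integral in question is comparable to $I=\sum_{v_k>0}2^{kp}G(1/v_k)^{-p}$. The inequality thus follows from (2.3) and (2.1).

For the converse, whenever $v_k>0$ choose $0\le g_k\in\mathcal M$ with
$$|\{g_k\ge2^{k+1}\}|\ge v_k,\qquad [g_k]\le2^{k+2}/G(1/v_k).$$
Let $u=\sup_kg_k$. For $t>0$, the definition of $G$ and (2.2) give
$$\min(2,|\{g_k>t\}|)\le2G(1)^pt^{-p}[g_k]^p.$$
Hence $\sum_k|\{g_k>t\}|$ is finite and tends to $0$ as $t\to\infty$. So $u$ is finite a.e. and belongs to $\mathcal M$. By (2.1), $[u]^p\le4^pI$. Finally, for $2^k\le t<2^{k+1}$ we have $|\{u>t\}|\ge v_k\ge|\{|f|>t\}|$.

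(c) The "if" part follows from $\Phi\le\Psi+1$ and $|\Omega|<\infty$.

For the converse, translate so that $4Q\subset\Omega$ for a closed cube $Q$ centred at $0$. Tile $\mathbb R^d$ by a grid of cubes $x_i+Q$. Let $\zeta_i=\zeta(\cdot-x_i)$, where $\zeta$ is Lipschitz and $1_Q\le\zeta\le1_{3Q}$. Since $\sum\zeta_i^p\lesssim1$ and $\sum|\Delta_h\zeta_i|^p\lesssim\min(1,|h|^p)$, we have $\sum[\zeta_iu]^p\lesssim[u]^p$.

Let $u\ge0$ have $[u]<\infty$, and suppose $u\ge1$ on a set $E$ of measure $1/s\le|Q|$. Take independent uniform points $y_i\in Q$ and put
$$w=\sup_i\,(\zeta_iu)(\cdot+x_i-y_i).$$
Then $w$ vanishes outside $\Omega$ and $[w]\lesssim[u]$. Also $w\ge1$ on each set $E_i=(E\cap(x_i+Q))-x_i+y_i$.

The function $P(x)=\sum_i\mathbb P(x\in E_i)$ is at most $1$ and has integral $1/s$. By independence, $\mathbb P(x\in\bigcup E_i)\ge1-e^{-P(x)}\ge P(x)/2$. So some choice of the $y_i$ gives $|\{w\ge1\}|\ge1/(2s)$.

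Applying the assumed inequality to $w$ gives $G(s)\lesssim\Phi^{-1}(2s)\le2\Phi^{-1}(s)$ for $s\ge1/|Q|$. Since $G$ is nondecreasing and $\Psi^{-1}(s)=\Phi^{-1}(1+s)$, we get $G\lesssim\Psi^{-1}$ everywhere. Now use (a). ∎

**Lemma 2.2.** *Let $(M_j)_{j\in\mathbb Z}$ be a nondecreasing sequence in $[0,\infty]$ that tends to $\infty$. Suppose that*
$$\|f\|_p\le C_02^{-j}[f]\tag{2.4}$$
*whenever $f\ge0$ is bounded, $v=|\{f\ne0\}|\in(0,\infty)$ and $vM_j\le\frac12$. Then*
$$G(s)\le C_pC_0\,\big\|\big(2^{-j}\min(M_j,s)^{1/p}\big)_j\big\|_{\ell^{p'}}.$$

*Proof.* We may assume that the right side is finite. Then $M_j\to0$ as $j\to-\infty$. For $k\ge0$ let $j(k)$ be the least $j$ with $M_j>2^{-k-1}s$.

Let $u\ge0$ be admissible for $G(s)$, and put $t_k=u^*(2^k/s)$. Then $t_{-1}\ge1$ and $t_k\downarrow0$. The function $u_k=u_{t_k}^{t_{k-1}}$ vanishes outside a set of measure $2^k/s$. It equals $t_{k-1}-t_k$ on a set of measure at least $2^{k-1}/s$. So (2.4), with $j=j(k)-1$, gives
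$$t_{k-1}-t_k\le8C_0\,2^{-j(k)}(2^{-k-1}s)^{1/p}[u_k].$$
Sum over $k\ge0$, and use Hölder's inequality and (2.1):
$$1\le8C_0[u]\,\big\|\big(2^{-j(k)}(2^{-k-1}s)^{1/p}\big)_{k\ge0}\big\|_{\ell^{p'}}.$$
If $j(k)=j$, then $2^{-k-1}s<\min(M_j,s)$. Summing a geometric series over those $k$, for each $j$, proves the lemma. ∎

## 3. Bohr sets and the symbol

We write $e(t)=e^{2\pi it}$ and $\hat g(\xi)=\int g(x)e(-\xi\cdot x)\,dx$. Note that $|e(t)-1|\ge4\langle t\rangle$.

For a closed neighbourhood $S$ of $0$, put
$$\beta_S(h)=\sup_{\xi\in S}\langle\xi\cdot h\rangle,\qquad b(S)=\|\beta_S\|_{L^p(\nu)}.$$
The function $\beta_S$ is lower semicontinuous, even and subadditive, and $0<\beta_S(h)\le\frac12$ for $h\ne0$. Its sublevel sets are the Bohr sets of $S$. A *window* is a compact symmetric neighbourhood of $0$.

**Lemma 3.1.** *Suppose that the numbers $b_i=2^{-i}b(B(2^i))$ are finite for $i>k$. Let $u\ge0$ satisfy $\|u\|_p=1$ and $|\{u\ne0\}|\,N(2^k)\le\frac12$. Then*
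$$\tfrac12\le2^p\sqrt p\,\sum_{i>k}b_i^{\,p-1/2}\,\big(2^{-i}[u]\big)^{1/2}.$$

*Proof.* Let $g=u^{p/2}$ and $d\mu=|\hat g|^2d\xi$. This is a probability measure whose density is at most $\|g\|_1^2\le|\{u\ne0\}|$. Hence $\mu(B(2^k))\le\frac12$. For every $y$, Hölder's inequality gives
$$\|\Delta_yg\|_2^2\le\|\Delta_y(u^p)\|_1\le2p\|\Delta_yu\|_p.$$

Fix $i>k$ and $h\ne0$. Put $S=B(2^i)$, $\beta=\beta_S(h)$ and $n=\lfloor1/(2\beta)\rfloor$. Then $\frac14\le n\beta\le\frac12$. For $\xi\in S$ we have $\langle n\xi\cdot h\rangle=n\langle\xi\cdot h\rangle$, and so
$$\langle\xi\cdot h\rangle\le\beta\,|e(n\xi\cdot h)-1|.$$
By Plancherel's theorem and the bound $\|\Delta_{nh}u\|_p\le n\|\Delta_hu\|_p$,
$$\int_S\langle\xi\cdot h\rangle^2d\mu\le\beta^2\|\Delta_{nh}g\|_2^2\le p\,\beta\,\|\Delta_hu\|_p.$$
By the Cauchy–Schwarz inequality,
$$\int_S\langle\xi\cdot h\rangle^pd\mu\le\beta^{p-1}\int_S\langle\xi\cdot h\rangle\,d\mu\le\sqrt p\;\beta_S(h)^{p-1/2}\|\Delta_hu\|_p^{1/2}.$$
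Integrating against $\nu$ and using Hölder's inequality gives
$$\int_S\chi^p\,d\mu\le\sqrt p\;b(S)^{p-1/2}[u]^{1/2}.$$
Since $\chi>2^{i-1}$ outside $B(2^{i-1})$, it follows that
$$\mu\big(B(2^i)\setminus B(2^{i-1})\big)\le2^p\sqrt p\;b_i^{\,p-1/2}(2^{-i}[u])^{1/2}.$$
Sum over $i>k$. ∎

**Lemma 3.2.** *Let $S$ be a closed neighbourhood of $0$. Let $T,T'$ be Borel sets with $T+S\subset T'\subset B(R)$ and $0<|T'|\le K|T|<\infty$. Then $b(S)\le2K^{1/p}R$.*

*Proof.* For $\xi\in S$ and $\eta\in T$ we have $\langle\xi\cdot h\rangle\le\langle\eta\cdot h\rangle+\langle(\eta+\xi)\cdot h\rangle$. Take the $L^p(T)$ norm in $\eta$, and then the supremum over $\xi$:
$$|T|\,\beta_S(h)^p\le2^p\int_{T'}\langle\eta\cdot h\rangle^p\,d\eta.$$
Now integrate against $\nu$. ∎

**Lemma 3.3.** *For a window $S$ we have $|\{\beta_S\le\frac16\}|\le4/|S|$. If $|nS|\le n^A|S|$ for all $n$, then also $|\{\beta_S\le\frac1{12}\}|\ge c_A/|S|$, with $c_A>0$.*

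*Proof.* On $\{\beta_S\le\frac16\}$ we have $\hat1_S\ge|S|/2$. Plancherel's theorem gives the first claim.

For the second, choose $k_0$ with $(13/12)^{k_0}>(k_0+1)^A$. Some $k$ with $1\le k\le k_0$ satisfies $|(k+1)S|\le\frac{13}{12}|kS|$. Put $T=kS$ and $f=\hat1_T/|T|$.

For $\xi\in S$, both $T$ and $T+\xi$ lie in $(k+1)S$. Hence $|T\triangle(T+\xi)|\le|T|/6$, which gives $|e(\xi\cdot x)-1|\,|f(x)|\le\frac16$. Thus the set $E=\{|f|\ge\frac12\}$ lies in $\{\beta_S\le\frac1{12}\}$.

The function $f^n$ is the Fourier transform of a probability density supported in $nT$. Also $|f|\le1$ and $\int|f|^2=1/|T|\le1/|S|$. Therefore
$$\frac{1}{(nk_0)^A|S|}\le\frac1{|nT|}\le\int|f|^{2n}\le|E|+\frac{4^{1-n}}{|S|}.$$
Choose $n=n(A)$ with $4^{1-n}\le\frac12(nk_0)^{-A}$. ∎

**Lemma 3.4.** *Let $S$ be a window with $|nS|\le n^A|S|$ for all $n$. Let $J$ be a finite set of integers $j$ with $2^j\ge\kappa$. Let $S_j\subset S$, $j\in J$, be windows that increase with $j$ and satisfy $b(S_j)\le K2^j$, where $K\ge1$. Then*
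$$\big\|\big(2^{-j}|S_j|^{1/p}\big)_{j\in J}\big\|_{\ell^{p'}}\le C(p,A)\,K\,G(|S|).$$

*Proof.* Put $l(j)=\lfloor\log_2|S_j|\rfloor$. Among indices with the same value of $l$, keep only the smallest. This reduces the left side by a factor of at most $4$. So we may assume that $l$ is strictly increasing.

The sets $E_j=\{\beta_{S_j}\le\frac16\}$ decrease with $j$, and $|E_j|\le4\cdot2^{-l(j)}$ by Lemma 3.3. For $c_j\ge0$, Young's convolution inequality for sequences gives
$$\Big\|\sum_jc_j1_{E_j}\Big\|_p^p\le4\sum_j\Big(\sum_{i\le j}2^{-(l(j)-l(i))/p}\,c_i2^{-l(i)/p}\Big)^p\lesssim\sum_j\frac{c_j^p}{|S_j|}.\tag{3.1}$$

Let $f_j=\min(1,(2-12\beta_{S_j})_+)$. Then $f_j\le1_{E_j}$. Subadditivity of $\beta_{S_j}$ gives
$$|\Delta_hf_j(x)|\le12\,\beta_{S_j}(h)\big(1_{E_j}(x)+1_{E_j}(x+h)\big).$$
Put $u=\sum c_jf_j$. Apply (3.1) for each $h$ and integrate against $\nu$:
$$[u]^p\lesssim\sum_j\frac{c_j^p\,(\kappa+b(S_j)^p)}{|S_j|}\lesssim K^p\sum_j\frac{c_j^p\,2^{jp}}{|S_j|}.$$

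On $\{\beta_S\le\frac1{12}\}$ we have $u=\sum c_j$. By Lemma 3.3 and (2.2),
$$\sum_jc_j\lesssim K\,G(|S|)\,\big\|\big(c_j2^j|S_j|^{-1/p}\big)_j\big\|_{\ell^p}.$$
The lemma follows by duality. ∎

## 4. Proof of Theorem B

Put $N_j=N(2^j)$ if $2^j\ge\kappa$, and $N_j=0$ otherwise. Since $N$ is nondecreasing,
$$\Theta(s)\approx\|(\alpha_j)_j\|_{\ell^{p'}},\qquad \alpha_j=2^{-j}\min(N_j,s)^{1/p}.\tag{4.1}$$
We prove that $G\approx\Theta$.

Let $T\subset B(r)$ be a window, and let $S\supset T$ be given by tameness. Since $S+S\subset B(2Ar)$ and $|S+S|\le2^A|S|$, Lemma 3.2 gives
$$b(T)\le b(S)\lesssim r.\tag{4.2}$$
By monotone convergence, $b(B(r))\lesssim r$.

**The bound $G\lesssim\Theta$.** We check (2.4) with $M_j=N_j$. If $2^j<\kappa$, it follows from $\|f\|_p\le[f]$. Otherwise normalize $\|f\|_p=1$. Lemma 3.1, with $k=j$ and $b_i\lesssim1$, gives $1\lesssim2^{-j}[f]$. Lemma 2.2 and (4.1) now give $G\lesssim\Theta$.

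**The bound $\Theta\lesssim G$.** First consider a single scale $2^j\ge\kappa$. Take $T$ and $S$ as above, with $r=2^j$. Lemma 3.4 with $J=\{j\}$ and $S_j=S$, followed by (2.2), gives
$$2^{-j}|S|^{1/p}\lesssim G(|S|)\lesssim G(s)\max(1,|S|/s)^{1/p}.$$
Hence $2^{-j}\min(|T|,s)^{1/p}\lesssim G(s)$. Taking the supremum over $T$ gives $\sup_j\alpha_j\lesssim G(s)$.

If $N_j\ge s$ for all $j\in\mathbb Z$, this already shows that $G(s)=\infty$. Otherwise let $m$ be the largest index with $N_m<s$, and put $a=\lceil\log_2A\rceil$. The $\alpha_j$ with $j>m$ form a geometric sequence, so
$$\sum_{j>m-a}\alpha_j\le(a+2)\sup_j\alpha_j\lesssim G(s).$$

The remaining $\alpha_j$ vanish unless $2^{m-a}\ge\kappa$. In that case put $S_j=B(2^j)\cap\{|\xi|\le L\}$. Tameness, applied to $S_{m-a}$, gives a window $S\subset B(2^m)$, so $|S|<s$. By (4.2), Lemma 3.4 applies to every finite set of indices with $\kappa\le2^j\le2^{m-a}$. Letting $L\to\infty$ and exhausting these indices gives $\|(\alpha_j)_{j\le m-a}\|_{\ell^{p'}}\lesssim G(s)$.

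**Conclusion.** Parts (1) and (4) follow from $G\approx\Theta$ and Proposition 2.1.

If $G(1)=\infty$, there are $u_n$ with $|\{|u_n|\ge1\}|\ge1$ and $[u_n]\to0$. This proves (2). Replacing $u_n$ by $\min((2|u_n|-1)_+,1)$, we may take these functions to be bounded and to vanish outside sets of finite measure.

For (3), note that $\Theta$ is nondecreasing and $\Theta(s)/s$ is nonincreasing. Its least concave majorant $\tilde\Theta$ therefore satisfies $\Theta\le\tilde\Theta\le2\Theta$. The function $\Phi_\nu(t)=\inf\{s>0:\tilde\Theta(s)\ge t\}$ is a Young function with $\Phi_\nu^{-1}=\tilde\Theta$. The condition $\Phi_\nu^{-1}\le K\Phi^{-1}$ is equivalent to $\Phi(t)\le\Phi_\nu(Kt)$ for all $t$. So (3) follows from (1). ∎

## 5. Proof of Theorem A

Write $\varphi=\Phi^{-1}$, so that $\varphi(Ls)\le L^{1/q}\varphi(s)$ for $L\ge1$. Fix an integer $D>d$ with $D(1/p-1/q)>1$. In particular $D>p$. By Proposition 2.1(a), it suffices to compare $\sup G/\varphi$ with $\sup\Theta/\varphi$.

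### Sufficiency

Assume $\Theta\le K\varphi$. With $N_j$ as in Section 4, put
$$M_j=\sup_{l\ge0}2^{-Dl}N_{j+l}.$$
This sequence is nondecreasing and $M_j\ge N_j$. We check (2.4). Again it is trivial if $2^j<\kappa$.

Otherwise let $\|f\|_p=1$ and $|\{f\ne0\}|\,M_j\le\frac12$. Then $0<M_j<\infty$. Let $k\ge j$ be the largest index with $N_k\le M_j$, and put $n=4D$. For $i>k$,
$$N(2^i)>M_j,\qquad N((n+1)2^i)\le N_{i+n}\le2^{D(i-j+n)}M_j.$$
So for some $l\in\{1,\dots,n\}$,
$$N((l+1)2^i)\le2^{D+(i-j)/4}\,N(l2^i).$$
Apply Lemma 3.2 with $S=B(2^i)$, $T=B(l2^i)$ and $T'=B((l+1)2^i)$. It gives $b_i^p\lesssim2^{(i-j)/4}$. Lemma 3.1 then yields
$$1\lesssim\sum_{i>j}2^{(i-j)/4}(2^{-i}[f])^{1/2}\lesssim(2^{-j}[f])^{1/2},$$
which is (2.4).

Next,
$$2^{-j}\min(M_j,s)^{1/p}\le\sum_{l\ge0}2^{l(1-D/p)}\,2^{-(j+l)}\min(N_{j+l},2^{Dl}s)^{1/p}.$$
By Lemma 2.2 and (4.1),
$$G(s)\lesssim\sum_{l\ge0}2^{l(1-D/p)}\,\Theta(2^{Dl}s)\le K\varphi(s)\sum_{l\ge0}2^{l(1-D/p+D/q)}\lesssim K\varphi(s).$$

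### Necessity

Assume $G\le K\varphi$. For $\varepsilon>0$ put
$$S_j=\{\xi:\chi(\xi)+\varepsilon|\xi|\le2^j\},\qquad V_j=|S_j|,\qquad a_j=2^{-j}V_j^{1/p}.$$
The $S_j$ are windows with $S_j+S_j\subset S_{j+1}\subset B(2^{j+1})$. Also $V_j\to\infty$ as $j\to\infty$, $V_j\le C_\varepsilon2^{jd}$, and $\lim_{\varepsilon\to0}V_{j+1}\ge N(2^j)$.

Fix $j_0$ with $2^{j_0}\ge\kappa$, and consider only indices $j\ge j_0$. By (4.1) and monotone convergence, it suffices to prove
$$\big\|\big(2^{-j}\min(V_j,s)^{1/p}\big)_{j\ge j_0}\big\|_{\ell^{p'}}\lesssim K\varphi(s),\tag{5.1}$$
uniformly in $\varepsilon$ and $j_0$.

Call $m$ *good* if $V_i\le2^{D(i-m)}V_m$ for all $i\ge m$. Since $D>d$, the sequence $(2^{-Di}V_i)_{i\ge j}$ tends to $0$ and attains its maximum. Its first maximizer $j^*$ is the first good index that is at least $j$. Thus
$$V_i\le2^{D(i-j^*)}V_{j^*}\qquad\text{for all }i\ge j.\tag{5.2}$$
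In particular $a_j\le2^{-(D/p-1)(j^*-j)}a_{j^*}$.

If $m$ is good, then $|nS_m|\le V_{m+\lceil\log_2n\rceil}\le n^{2D}V_m$ for all $n$. Also $b(S_m)\lesssim2^m$ by Lemma 3.2. Summing geometric series and applying Lemma 3.4, we get for every good $m$
$$\|(a_j)_{j\le m}\|_{\ell^{p'}}\lesssim\|(a_j)_{j\le m,\ j\text{ good}}\|_{\ell^{p'}}\lesssim G(V_m)\le K\varphi(V_m).\tag{5.3}$$

Given $s$, let $m$ be the first good index with $V_m\ge s$. Let $m'$ be the preceding good index, or $j_0-1$ if there is none. If $m'\ge j_0$, then $V_{m'}<s$. So by (5.3), the terms with $j\le m'$ contribute $\lesssim K\varphi(s)$ to (5.1).

Since $(m'+1)^*=m$, inequality (5.2) bounds the contribution of the other terms by
$$\sum_{j\in\mathbb Z}2^{-j}\min\big(2^{D(j-m)}V_m,\,s\big)^{1/p}\lesssim a_m\Big(\frac s{V_m}\Big)^{1/p-1/D}\lesssim K\varphi(V_m)\Big(\frac s{V_m}\Big)^{1/q}\le K\varphi(s).$$
Here we used $D>p$, then (5.3) and $1/p-1/D>1/q$. This proves (5.1), and hence (1.3).

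### Lebesgue targets

For $L^\infty$ take $\Phi^{-1}\equiv1$ and let $s\to\infty$.

For $q<\infty$ put $1/\gamma=1/p-1/q$, so that $\gamma>p$. If $N(r)\le(Kr)^\gamma$ for $r>\kappa$, direct integration gives $\Theta(s)\lesssim Ks^{1/q}$. Conversely, $\Theta(s)\gtrsim s^{1/p}/r$ whenever $r>\kappa$ and $s\le N(r)$. Hence $N(r)^{1/\gamma}/r\lesssim\sup_ss^{-1/q}\Theta(s)$. ∎

**Proof of Corollary C.** Let $\Psi=(\Phi-1)_+$, so that $\Psi^{-1}(s)=\Phi^{-1}(1+s)$. If $\Phi$ satisfies the condition in Theorem A, so does $\Psi$. By Proposition 2.1(c) and Theorem A or B, the inequality on $\Omega$ holds if and only if $\Theta(s)\lesssim\Phi^{-1}(1+s)$. This is the stated condition, because $\Theta(s)\le s^{1/p}$ when $\kappa=1$, and $\Phi^{-1}(2s)\le2\Phi^{-1}(s)$. ∎

## 6. Tame measures and examples

**Proposition 6.1.** *Each of the following implies tameness, with $A$ depending only on $d$, $p$ and the constant in the condition.*

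(a) *$N(2r)\le KN(r)<\infty$ for all $r>0$.*

(b) *$\chi(t\xi)\le K\chi(\xi)$ for all $\xi$ and $0\le t\le1$.*

(c) *$\nu(\{th:h\in E\})\ge c\,\nu(E)$ for all Borel sets $E$ and $\frac12\le t\le1$, where $c>0$.*

(d) *$d\ge2$ and $\nu$ is rotation invariant.*

*In case (c), $\chi(\xi)^p\approx\int\min(1,|\xi\cdot h|)^p\,d\nu$. In case (d), $\chi(\xi)^p\approx\int\min(1,|\xi||h|)^p\,d\nu$.*

*Proof.* (a) The set $B(r)$ contains a ball, and $B(r)+B(r)$ has finite measure. So $B(r)$ is compact. Take $S=B(r)$; then $|nS|\le N(nr)\le n^{2\log_2K}|S|$.

(b) Take $S=\operatorname{conv}(T\cup-T)$. Then $|nS|=n^d|S|$. Carathéodory's theorem and subadditivity give $S\subset B((d+1)Kr)$.

For (c) and (d), let $X$ be a bounded random variable with a density. Then
$$\mathbb E\langle aX\rangle^p\approx\min(1,|a|)^p.$$
Indeed, the left side is continuous in $a$ and positive for $a\ne0$. It equals $|a|^p\,\mathbb E|X|^p$ for small $a$. By Fejér's lemma it tends to $\int_0^1\langle t\rangle^pdt$ as $|a|\to\infty$.

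In case (c), $\chi(\xi)^p\ge c\,\chi(t\xi)^p$ for $\frac12\le t\le1$. Averaging over $t$ gives the stated lower bound, and the upper bound is trivial. In case (d), average over rotations and let $X$ be a coordinate of a uniform point on the sphere. Both formulas imply (b). ∎

**Example 1: order depending on direction.** Let $\nu=r^{-1-p\sigma(\omega)}\,dr\,m(d\omega)$ in polar coordinates. Here $0<\sigma(\omega)<1$, and $m$ is any measure on the sphere for which $\nu$ is $p$-Lévy. Condition (c) holds with $c=1$, and
$$\chi(\xi)^p\approx\int\frac{|\xi\cdot\omega|^{p\sigma(\omega)}}{\sigma(\omega)(1-\sigma(\omega))}\,m(d\omega).$$
Theorem B gives the optimal targets, with constants depending only on $d$ and $p$.

As a check, take $\kappa=0$ and $\nu=|h|^{-d-\sigma p}dh$ with $\sigma p<d$. The theorem gives $\mathbf C^p\approx\sigma(1-\sigma)(d-\sigma p)^{1-p}$ for the critical Lebesgue target. This is the constant of Maz'ya and Shaposhnikova [MS].

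**Example 2: self-affine measures.** Let $M$ be a matrix whose eigenvalues all have modulus greater than $1$. Suppose that $\nu(M^{-1}E)=\lambda^p\nu(E)$ for all $E$, where $1<\lambda^p<|\det M|$. Suppose also that the support of $\nu$ generates a dense subgroup of $\mathbb R^d$. The measure may be purely atomic.

Then $\chi>0$ away from $0$ and $\chi(M^{\mathsf T}\xi)=\lambda\chi(\xi)$. Hence $B(r)$ is bounded and $N(\lambda r)=|\det M|\,N(r)$. So condition (a) holds. For $\kappa=0$ the optimal r.i. target is $L^{q,p}$, where
$$\frac1p-\frac1q=\frac{\log\lambda}{\log|\det M|}.$$

**Proposition 6.2.** *The equivalence (1.3) fails for $d=1$, $p=2$, $\kappa=1$, $\nu=\sum_{k\ge1}\delta_{2^{-k}}$ and $\Phi(t)=t^2\log(e+t)$.*

*Proof.* We have $\chi(2^n)^2=\frac13$ for all $n\ge0$, and $\chi^2\le\frac13$ on $[0,1]$. So $B(2)$ contains every interval $[2^n,2^n+1]$. Thus $N(2)=\infty$ and $\Theta(s)\approx s^{1/2}$. The right side of (1.3) is therefore infinite.

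Let $F_k$ flip the $k$-th binary digit after the point; it moves each point by $\pm2^{-k}$. Let $[u]\le1$. For $I=[n,n+1)$, $n\in\mathbb Z$, put $m_I=\int_Iu^2\le1$. Gross's logarithmic Sobolev inequality on the discrete cube [Gro] gives
$$\int_Iu^2\log\frac{u^2}{m_I}\le\frac12\sum_k\int_I|u-u\circ F_k|^2.$$
(Apply it to the dyadic conditional expectations of $u$, and use Fatou's lemma.) Since $x\log x\ge-1/e$, summing over $I$ gives
$$\int u^2\log_+u^2\le\sum_k\|\Delta_{2^{-k}}u\|_2^2+\|u\|_2^2/e\le1.$$
Hence $\mathbf C(\Phi)<\infty$. ∎

## 7. Proof of Corollary D

Put $\chi_*(t)=\inf\{r:N(r)>t\}$. For $\kappa=0$, Tonelli's theorem (or an exchange of suprema if $p=1$) gives
$$\Theta(s)=p^{-1/p'}\,\big\|t^{1/p}/\chi_*(t)\big\|_{L^{p'}((0,s),\,dt/t)}.$$
A radial almost decreasing density satisfies Proposition 6.1(c), and also (d) if $d\ge2$. So it is tame, and $\chi(\xi)^p\approx\mathcal H(1/|\xi|)$. The function $\mathcal H$ is nonincreasing and $R^p\mathcal H(R)$ is nondecreasing. Hence
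$$\Theta(s)\approx\big\|(t/\mathcal H(R_t))^{1/p}\big\|_{L^{p'}((0,s),\,dt/t)}.\tag{7.1}$$
For $t\le s$ we have $(t/s)^{p/d}\mathcal H(R_s)\le\mathcal H(R_t)\le\mathcal H(R_s)$. Therefore
$$\Theta(s)\approx(s/\mathcal H(R_s))^{1/p}\qquad\text{if }p<d\text{ or }p=1.\tag{7.2}$$

**Part (1).** The criterion is Theorem B(1). Since $\mathcal T\le\mathcal H$, formula (7.2) settles the cases $p<d$ and $p=1$.

If $\phi(2t)\le K\phi(t)$, then $\phi^{-1}(t/K)\le\frac12\phi^{-1}(t)$. By (7.1),
$$\Theta(s)\lesssim\|\phi^{-1}\|_{L^{p'}((0,s),\,dt/t)}\lesssim\phi^{-1}(s).$$
Condition (1.2) with $b=2a$ gives this doubling property.

For the two counterexamples, let $\tau$ be a smooth convex function on $(0,\infty)$ that decreases to $0$. Put $\rho(h)=-\tau'(c_d|h|^d)$, where $c_d$ is the volume of the unit ball. Then $\rho$ is radial and nonincreasing, and
$$\mathcal T(R)=\tau(c_dR^d),\qquad \phi^{-1}(s)^p=\frac s{\tau(1/s)},\qquad \mathcal H(R)=\frac p{R^p}\int_0^R\mathcal T(r)\,r^{p-1}dr.$$
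The kernel is $p$-Lévy exactly when the last integral converges.

**Part (2).** Take $\tau(v)=\ell(v)/v$, where $\ell(v)=\log(1+\log(1+\sqrt v))$. The function $\ell$ is a complete Bernstein function, being a composition of such functions. It follows that $\ell(v)/v$ is convex and decreasing, and that $1/\ell(1/s)$ is concave [SSV, Chapters 6–7].

Thus $\phi^{-1}(s)^p=1/\ell(1/s)$ is a concave bijection of $(0,\infty)$, so $\phi(t^{1/p})$ is convex. Near $0$ we have $\mathcal T(r)\approx r^{-d/2}$, so the kernel is $p$-Lévy. For large $R$,
$$R^d\mathcal H(R)\lesssim\begin{cases}\log\log R,&p>d,\\ \log R\,\log\log R,&p=d\ge2.\end{cases}$$
In both cases $\int^\infty(R^d\mathcal H(R))^{-1/(p-1)}\,dR/R=\infty$. So $\Theta=\infty$ by (7.1), and Theorem B(2) applies.

**Part (3).** By Theorem B(3) and (7.2), $\phi$ is optimal exactly when $\mathcal H\lesssim\mathcal T$.

Choose $0<\alpha<p/d<\gamma<1$ and take $\tau(v)=1/(v^\alpha+v^\gamma)$. This is convex, being the reciprocal of a positive concave function. The kernel is $p$-Lévy because $d\alpha<p$.

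The function $\phi^{-1}(s)^p=s^{1-\alpha}+s^{1-\gamma}$ is concave and submultiplicative. Hence $\phi(t^{1/p})$ is convex and (1.2) holds with $\delta=1$. For large $R$, however, $\mathcal H(R)\approx R^{-p}$, whereas $\mathcal T(R)\approx R^{-d\gamma}=o(R^{-p})$. ∎
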